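\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Mean Curvature Flow with a Conical End Is Asymptotically Self-Expanding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the initial hypersurface of a mean curvature flow approaches a regular cone at a logarithmic rate, then every blow-down of the flow is self-expanding, whatever the entropy of the cone. The limit is unique as soon as one limit is smooth. This always happens for smooth flows in $\R^3$, and in higher dimensions it happens below an optimal entropy threshold. The rate required for uniqueness is also optimal.
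\end{abstract}

\maketitle

\section{Introduction}

A \textbf{mean curvature flow} (MCF) is a family $\{\Sigma_t\}$ of smooth, properly embedded hypersurfaces of $\R^{n+1}$ whose normal velocity is the mean curvature vector $\vec H$. Its long-time behavior is described by the \textbf{normalized flow} (NMCF) $\hat\Sigma_s=e^{-s/2}\Sigma_{e^s}$, which has normal velocity
\[
\vec V=\vec H-\tfrac12X^\perp .
\]
A hypersurface $\Gamma$ with $\vec V=0$ is an \textbf{expander}; equivalently, $\{\sqrt t\,\Gamma\}$ is a MCF. An integral varifold with $\vec V=0$ is a \textbf{weak expander}. The \textbf{entropy} of Colding and Minicozzi \cite{CM} is
\[
E[\Sigma]=\sup_{P,\,t>0}F_{P,t}(\Sigma),\qquad F_{P,t}(\Sigma)=(4\pi t)^{-n/2}\int_\Sigma e^{-|X-P|^2/4t}.
\]

A \textbf{regular cone} $\C$ is the cone over a nonempty, closed, embedded hypersurface of $\mathbb S^n$. We call $\Sigma$ \textbf{asymptotic} to $\C$ if $R^{-1}\Sigma\to\C$ as $R\to\infty$, locally smoothly and with multiplicity one away from the origin. It is asymptotic \textbf{to order $p$} if in addition
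\[
\operatorname{dist}(X,\C)\le C|X|(\log|X|)^{-p}\qquad\text{for }X\in\Sigma,\ |X|\ge2 .
\]

Ecker--Huisken \cite{EH1} and Stavrou \cite{St} proved that the NMCF of an asymptotically conical Lipschitz graph converges to an expander. Guo \cite[Theorem 1.1]{G} obtained the same conclusion for immortal flows that need not be graphs. He assumes that the height of $\Sigma_0$ over $\C$ tends to zero and that $E[\C]<1+\epsilon$, for a small and inexplicit $\epsilon$. This makes the limit strictly stable, and his proof rests on that stability. Convergence is also known under one-sidedness conditions: for flows of low entropy on which $\vec V$ has a sign \cite{BW2}, and for certain flows lying outside the level set flow of the cone \cite[Theorem 8.20]{CCMS}. For flows that start exactly from a cone and are trapped between two expanders, Bernstein and Wang \cite{BW3} proved a monotonicity formula for the relative entropy of \cite{DS}.

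We make none of these assumptions, and we allow singularities. A \textbf{flow with conical end $\C$} (of order $p$) is a unit-regular, cyclic, integral Brakke flow $\{\mu_t\}_{t\ge0}$ that is, for a short time, a smooth MCF starting from a hypersurface $\Sigma_0$ asymptotic to $\C$ (to order $p$). Here unit-regular means smooth near each point of Gaussian density one, and cyclic means that almost every slice has no boundary mod $2$; see \cite{I1,SW,W2}. Every flow in Guo's theorem has a conical end of every order.

Write $\hat\mu_s$ for the normalized measures. The flow is \textbf{asymptotically self-expanding} if every sequence $s_i\to\infty$ has a subsequence along which $\hat\mu_{s_i+s}\to\nu$ for all $s\in\R$, where $\nu$ is a weak expander independent of $s$. In other words, every blow-down has the form $\{\sqrt t\,\nu\}$. We call $\nu$ a \textbf{limit expander}.

\begin{thm}\label{main}
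Let $\{\mu_t\}$ be a flow with a conical end $\C$ of order $p$.
\begin{enumerate}
\item If $p>\frac12$, the flow is asymptotically self-expanding.
\item If $p>1$ and some limit expander $\Gamma$ is smooth, then $\Gamma$ is the only one. For large $t$ the flow is smooth, and $\frac1{\sqrt t}\Sigma_t$ is the normal graph over $\Gamma$ of a function $u_t$ with
\[
\big\|(1+|X|)^{k-1}\nabla^ku_t\big\|_{L^\infty}\to0\quad\text{as }t\to\infty,\text{ for all }k\ge0 .
\]
If $\operatorname{dist}(\cdot,\C)$ is bounded on $\Sigma_0$, then also $\|u_t\|_{L^\infty}\to0$.
\end{enumerate}
\end{thm}

Entropy matters only for the regularity of the limit. Put $\Theta_1=\Theta_2=2$. For $n\ge3$ let $\Theta_n$ be the infimum of the densities of non-flat regular minimal cones in $\R^{k+1}$, $3\le k\le n$. Allard's theorem gives $\Theta_n>1$.

\begin{thm}\label{smooth}
Let $\{\mu_t\}$ be a flow with a conical end $\C$, with no assumption on the order. Suppose that one of the following holds.
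\begin{enumerate}
\item[(a)] $n\le2$ and the flow is smooth. More generally, $n\le 2$ and almost every late time-slice is smooth, with uniformly bounded genus if $n=2$.
\item[(b)] The flow is smooth and $\limsup_{t\to\infty}\sqrt t\,\|A_{\Sigma_t}\|_{L^\infty}<\infty$.
\item[(c)] $E[\C]<\Theta_n$, or $E[\C]=\Theta_n$ and $\C$ is not stationary.
\end{enumerate}
Then the flow is asymptotically self-expanding and every limit expander is smooth. In particular, if the end has order $p>1$, then $\frac1{\sqrt t}\Sigma_t$ converges smoothly to an expander as in Theorem \ref{main}.
\end{thm}

Thus the entropy hypothesis in Guo's convergence theorem can be deleted in $\R^2$ and $\R^3$, and in general $1+\epsilon$ can be replaced by $\Theta_n$. Case (b) removes the restriction $\sqrt t|A|\le\kappa<1/\sqrt2$ from \cite[Theorem 5.3]{G}.

Let $d_n$ be the density of the minimal cone over $\mathbb S^j\times\mathbb S^l$, where $j+l=n-1$ and $|j-l|\le1$. The numbers $d_3=\frac\pi2$, $d_4=\frac8{3\sqrt3}$, $d_5=\frac32,\dots$ decrease to $\sqrt2$. Marques and Neves \cite{MN} proved that $\Theta_3=d_3$. The Solomon--Yau conjecture, whose proof is given in the recent preprint \cite{O}, yields $\Theta_n=d_n$ for all $n\ge3$. We use \cite{O} only for this identification. With it, the next theorem shows that the threshold in (c) is optimal for every $n\ge3$. The theorem also shows that the condition $p>1$ is optimal.

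\begin{thm}\label{sharp}
\begin{enumerate}
\item For every $n\ge3$ there is a smooth immortal MCF with a conical end $\C$ of every order, such that $E[\C]=d_n$ and the only limit expander is singular.
\item There is a smooth immortal MCF in $\R^3$ with a conical end of order $1$ and with $\sqrt t\,|A|$ bounded, for which $\frac1{\sqrt t}\Sigma_t$ does not converge.
\end{enumerate}
\end{thm}

Two questions are left open. When all limit expanders are singular, we do not prove that there is only one. Outside the cases of Theorem \ref{smooth}, we do not know whether a rate is needed in Theorem \ref{main}(1).

NMCF is formally the gradient flow of $\int e^{|X|^2/4}$. The difficulty is that this weight magnifies the deviation of $\Sigma_0$ from $\C$, so that even the relative entropy is in general undefined. Our main observation is that the deviation can be subtracted from the flow by solving a \emph{linear} equation on the end. What remains has Gaussian decay, and it is a gradient flow up to a force whose size is that of the deviation. We then apply Simon's method \cite{S1}, in the form used for forced gradient systems \cite{HT}. A \L ojasiewicz inequality at nondegenerate expanders was proved by Chen \cite{C}, who attributes a general one to Park and Wang; we prove the version that we need. For conical shrinkers see \cite{ChS}.

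Section \ref{end} carries out the subtraction, and Section \ref{entropy} derives the resulting monotonicity. Section \ref{LS} contains the \L ojasiewicz inequality and Section \ref{reg} the regularity of limits. Theorems \ref{main} and \ref{smooth} are proved in Section \ref{proofs}, and Theorem \ref{sharp} in Section \ref{examples}.

\section{The Conical End}\label{end}

Fix a flow with conical end $\C$. This section describes it far from the origin and then modifies it there (Proposition \ref{modified}). We write
\[
r=|X|,\qquad \rho=\sqrt{1+r^2},\qquad w=e^{r^2/4}.
\]
Constants may depend on the flow but not on time. Since $E[\Sigma_0]<\infty$, Huisken's monotonicity formula bounds all area ratios uniformly.

The first lemma is a standard consequence of pseudolocality (cf.\ \cite[Section 3]{G}).

\begin{lem}\label{exterior}
There is $\Lambda$ such that in $\{r\ge\Lambda\sqrt{1+t}\}$ the flow is smooth, has multiplicity one, and is the normal graph over $\C$ of a function $U$. For all $k\ge0$,
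\[
|\nabla^kU(\cdot,0)|=o(r^{1-k}),\qquad|\nabla^k(U(\cdot,t)-U(\cdot,0))|\le C_k\,t\,r^{-1-k}.
\]
\end{lem}

\begin{proof}
Given $\eta>0$, there is $\varrho>0$ such that for large $|P|$ the set $\Sigma_0\cap B_{\varrho|P|}(P)$ is either empty or an $\eta$-Lipschitz graph with $|\nabla^kA|\le C_k|P|^{-1-k}$. If $\eta$ is small, monotonicity bounds the Gaussian density ratios by a number close to one in a smaller ball, for a time comparable to $|P|^2$. So the flow is smooth there \cite{W1,SW}. By pseudolocality \cite[Theorem 1.5]{INS} and the interior estimates of \cite{EH2}, it remains empty or a graph, with curvature bounds of the same form. Hence $|\nabla^k\partial_tU|\le C_kr^{-1-k}$, and we integrate in time.
\end{proof}

Every regular cone is the asymptotic cone of a weak expander that is smooth, with multiplicity one, outside a compact set \cite[Theorems 5.1 and 6.3]{D}. Fix the end $\Gamma_*$ of one of them. By the preceding proof, $\Gamma_*$ is the graph over $\C$ of a function whose $k$-th derivatives are $O(r^{-1-k})$. The same is true of the end of any smooth expander asymptotic to $\C$. In particular,
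\begin{equation}\label{Adecay}
|\nabla^kA|\le C_k\rho^{-1-k}.
\end{equation}

Next we record the equation for graphs. Our conventions are $\nabla N=-A$ and $\vec H=HN$, so that $H=\frac12X\cdot N$ on an expander. Put
\[
\LL=\Delta+\tfrac12X\cdot\nabla,\qquad L=\LL+|A|^2-\tfrac12 .
\]

\begin{lem}\label{graph}
Let $\Gamma$ be an expander, or an end of one, satisfying \eqref{Adecay}, and let $|u|/\rho+|\nabla u|$ be small. Put
\[
S=(I-uA)^{-1},\qquad W=\sqrt{1+|S\nabla u|^2},\qquad J=\det(I-uA)\,e^{uH+u^2/4}.
\]
The normal graph of $u$ has weighted area element $JWw$, and its scalar velocity $V$ equals $\M(u)/W$. Here $\M(u)=\PP[u]u$ and
\[
\PP[u]h=a^{ij}\nabla_{ij}h+\tfrac12X\cdot\nabla h-\tfrac12h+b\cdot\nabla h+ch,
\]
with $a=F_0$, $b=A*F_1$ and $c=A*A*F_2+\nabla A*F_3$. The $F_i$ are universal analytic functions of $(uA,\nabla u)$, and $\PP[0]=L$. NMCF is the equation $\partial_su=\M(u)$.
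\end{lem}

\begin{proof}
The graph has metric $\tilde g=(I-uA)^2+\nabla u\otimes\nabla u$ and normal $\tilde N=(N-S\nabla u)/W$. Moreover $|X+uN|^2=r^2+4uH+u^2$. This gives the area element. Differentiating $X+uN$ twice gives
\[
W\tilde H=\tilde g^{ij}\Big[A_{ij}-uA^2_{ij}+\nabla_{ij}u+\big(A_i^k\nabla_ju+A_j^k\nabla_iu+u\nabla_jA_i^k\big)(S\nabla u)_k\Big].
\]
Since $S=I+uAS$ and $AX^\top=-\nabla(X\cdot N)=-2\nabla H$, we also have
\[
-\tfrac12W(X+uN)\cdot\tilde N=-H-\tfrac12u+\tfrac12X\cdot\nabla u-u\,\nabla H\cdot S\nabla u .
\]
Add the two identities and use $\tilde g^{ij}=g^{ij}+2uA^{ij}+(\text{quadratic terms})$.
\end{proof}

The drift in $\PP[u]$ is unbounded, but it can be removed. Define the \emph{cell} $Q(x,s)$ by carrying the unit ball about $x$ backward over the time interval $[s-1,s]$, along the flow of the vector field $-\frac12X^\top$. The field $\nabla X^\top=g+2HA$ is bounded together with its derivatives. So in the transported coordinates the metric is uniformly controlled and the drift disappears. Schauder estimates therefore hold on cells with uniform constants. On $Q(x,s)$ we have $|x|-1\le r\le2|x|+2$.

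Fix a small $\delta>0$, and truncate $\Gamma_*$ to $\{r\ge R_1\}$ with $R_1$ large. By Lemma \ref{exterior}, for every $s\ge0$ the end of $\hat\mu_s$ is the graph over $\Gamma_*$ of a function $u(\cdot,s)$ with
\begin{equation}\label{ubounds}
|u|/r+|\nabla u|\le\delta,\qquad|\nabla^ku|\le C_kr^{1-k}.
\end{equation}
Put
\[
\omega(\ell)=\sup_{r\ge\ell}\frac{|u(\cdot,0)|}{r},\qquad\eps(s)=\omega(e^{(s-1)/8})+e^{-s/8}.
\]
Then $\eps(s)$ decreases to $0$. If the end has order $p$, then $\eps(s)=O(s^{-p})$.

\begin{lem}\label{split}
We can write $u=v+z$, where $v$ and $z$ both solve the linear equation $\partial_sh=\PP[u]h$, and where for $r\ge R_1+2$ and $s\ge1$
\[
|\nabla^kv|\le C_ke^{-r^2/6},\qquad|\nabla^kz|\le C_k\,\eps(s)\,r .
\]
\end{lem}

\begin{proof}
Write $\PP=\PP[u]$. For $\delta$ small we have $\frac78g\le a\le\frac98g$, $|b|\le C/r$ and $|c|\le C/r^2$. Also $|X^\top|^2=r^2-O(r^{-2})$. Therefore
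\[
\PP e^{-r^2/5}\le\Big(\big(\tfrac4{25}\cdot\tfrac98-\tfrac15\big)|X^\top|^2+C\Big)e^{-r^2/5},\qquad
\PP r^\gamma=\tfrac{\gamma-1}2r^\gamma+O(r^{\gamma-2}).
\]
For $R_1$ large, the four functions
\[
e^{-r^2/5},\qquad r+1,\qquad e^{-s/4},\qquad e^sr^2
\]
are thus supersolutions of $\partial_s-\PP$.

Let $0\le\chi(r)\le1$ equal $1$ near $R_1$ and vanish for $r\ge R_1+1$. Solve $\partial_sv_j=\PP v_j$ on $\{R_1\le r\le j\}\times[0,\infty)$, with values $\chi u$ on the parabolic boundary. The maximum principle gives $|v_j|\le Ce^{-r^2/5}$ and $|v_{j'}-v_j|\le Ce^{-j^2/5}$ for $j'>j$. So the $v_j$ converge to a solution $v$ with $|v|\le Ce^{-r^2/5}$.

The solution $z=u-v$ vanishes on $\{r=R_1\}$ and grows at most linearly. For every $\ell\geq 1$ it satisfies $|z(\cdot,0)|\le\omega(\ell)r+\ell$. Compare $\pm z$ with $\omega(\ell)(r+1)+\ell e^{-s/4}+\eta e^sr^2$, let $\eta\to0$, and then take $\ell=e^{s/8}$. This gives
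\[
|z|\le\omega(e^{s/8})(r+1)+e^{-s/8}.
\]
By \eqref{ubounds} and the equation for $u$, the coefficients of $\PP$ have uniformly bounded derivatives on cells. Schauder estimates finish the proof.
\end{proof}

Choose $R_2\geq R_1+2$ so large that $|v|+|\nabla v|\le\delta$ for $r\ge R_2$. Let $\zeta(r)$ be a cut-off function that vanishes for $r\le R_2$ and equals $1$ for $r\ge R_2+1$. For $s\ge s_0$, with $s_0$ large, let $\tilde\mu_s$ be obtained from $\hat\mu_s$ by replacing the graph of $u$ with the graph of $\tilde u=u-\zeta z$. Since $z\to0$ locally smoothly, $\tilde\mu_s$ and $\hat\mu_s$ have the same limits as $s\to\infty$.

\begin{prop}\label{modified}
The end of $\tilde\mu_s$ moves with normal velocity $\vec V+\vec f$. The force $\vec f$ vanishes where $\tilde\mu_s$ was not modified, and $|\vec f|\le C\eps(s)\,re^{-r^2/6}$. In particular, $\int|\vec f|^2w\,d\tilde\mu_s\le C\eps(s)^2$.
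\end{prop}

\begin{proof}
We must estimate $\partial_s\tilde u-\M(\tilde u)$. For $r\le R_2+1$ it equals $\M(u)-\M(u-\zeta z)-\zeta\partial_sz$, which is $O(\eps)$. For $r\ge R_2+1$ we have $\tilde u=v$, and it equals $(\PP[u]-\PP[v])v$. The drift terms cancel in this difference, so it is bounded by
\[
C\big(|z|/r+|\nabla z|\big)\big(|v|+|\nabla v|+|\nabla^2v|\big).
\]
Now apply Lemma \ref{split}.
\end{proof}

\section{Relative Entropy}\label{entropy}

The modified flow has finite relative entropy. We show here that this quantity is monotone up to an error of size $\eps^2$, and that the flow is nearly static wherever it is nearly constant.

Call a Radon measure \emph{admissible} if, outside a ball, it is the area measure of a graph over $\Gamma_*$ whose height $v$ satisfies $|\nabla^kv|\le C_ke^{-r^2/6}$ for all $k$. By the implicit function theorem, any smooth admissible hypersurface can replace $\Gamma_*$ in this definition. Let $\K$ be the weak closure of $\{\tilde\mu_s\}_{s\ge s_0}$. It is compact and metrizable, and its elements are admissible with a common ball and common constants.

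Fix cut-off functions $0\le\xi_R\le1$ with compact support and uniformly bounded gradient, equal to $1$ on $B_R$. We choose them constant along the normal segments of $\Gamma_*$ of length one. For admissible $\nu$ define
\[
\E[\nu]=\lim_{R\to\infty}\Big(\int\xi_Rw\,d\nu-\int_{\Gamma_*}\xi_Rw\Big).
\]
The end contributes $\int\xi_R(JW-1)w$. The terms of $J$ that are linear in $v$ cancel, so $JW-1=O(v^2+|\nabla v|^2)$. Hence the limit exists, and $\E$ is continuous, and so bounded, on $\K$. The choice of $\xi_R$ also gives
\begin{equation}\label{cutoff}
|\nabla^\perp\xi_R|\le C|\nabla v|\quad\text{on the graph of }v .
\end{equation}
Write $\E(s)=\E[\tilde\mu_s]$ and $D(s)^2=\int|\vec V|^2w\,d\tilde\mu_s$.

\begin{prop}\label{mono}
For $s_0\le s'<s''$,
\[
\E(s'')+\frac12\int_{s'}^{s''}D^2\,ds\le\E(s')+C\int_{s'}^{s''}\eps^2\,ds .
\]
\end{prop}

\begin{proof}
Rescale Brakke's inequality and apply the first variation formula to the field $\psi X$. For $0\le\psi\in C_c^\infty(\R^{n+1})$ this gives, in the integrated sense,
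\[
\frac d{ds}\int\psi\,d\hat\mu_s\le\int(\nabla\psi-\psi\vec H)\cdot\vec V\,d\hat\mu_s .
\]
Take $\psi=\varphi w$. On the end, $\tilde\mu_s$ is smooth and the usual variation formula applies. A partition of unity therefore gives, for $0\le\varphi\in C_c^\infty(\R^{n+1})$,
\begin{equation}\label{brakke}
\int\varphi w\,d\tilde\mu_s\Big|_{s'}^{s''}\le\int_{s'}^{s''}\!\!\int(\nabla\varphi-\varphi\vec V)\cdot(\vec V+\vec f)\,w\,d\tilde\mu_s\,ds .
\end{equation}
Put $\varphi=\xi_R$ and let $R\to\infty$. On the end $|\vec V|+|\vec f|\le Cre^{-r^2/6}$. So by \eqref{cutoff} the term with $\nabla\xi_R$ is an integral over $\{r\ge R\}$ of $O(re^{-r^2/12})$, and it tends to zero. Finally $-\vec V\cdot(\vec V+\vec f)\le-\frac12|\vec V|^2+\frac12|\vec f|^2$, and Proposition \ref{modified} applies.
\end{proof}

\begin{lem}\label{static}
Let $s_i\to\infty$ and $\alpha<\beta$, and suppose that
\[
\limsup_{i\to\infty}\big(\E(s_i+\alpha)-\E(s_i+\beta)\big)\le0 .
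\]
Then, along a subsequence, there is a cyclic weak expander $\nu\in\K$ such that $\tilde\mu_{s_i+s}\to\nu$ for all $s\in[\alpha,\beta]$. Moreover $D(s_i+s)\to0$ for almost every such $s$.
\end{lem}

\begin{proof}
Proposition \ref{mono} gives $\int_\alpha^\beta D(s_i+s)^2ds\to0$. Pass to a subsequence such that $D(s_i+s)\to0$ almost everywhere and, by compactness of Brakke flows \cite{I1}, $\tilde\mu_{s_i+s}\to\nu_s$ for all $s$. By \eqref{brakke} and the Cauchy--Schwarz inequality, $\nu_\beta\le\nu_s\le\nu_\alpha$. Outside a ball these measures are graphs of multiplicity one, so they agree there. Hence
\[
\int w\,d(\nu_\alpha-\nu_\beta)=\E[\nu_\alpha]-\E[\nu_\beta]\le0,
\]
and all the $\nu_s$ are equal. Fix $s$ with $D(s_i+s)\to0$ for which the slices are cyclic integral varifolds. The compactness theorems of Allard \cite{A} and White \cite{W2} show that the limit is a cyclic integral varifold with $\vec V=0$.
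\end{proof}

\section{\L ojasiewicz Inequality}\label{LS}

Let $\Gamma$ be a smooth expander asymptotic to $\C$. We first collect the linear theory on $\Gamma$ (cf.\ \cite{BW1}), and then prove the inequality.

Let $\HH^k$ be the completion of $C_c^\infty(\Gamma)$ in the norm $\|h\|_k^2=\sum_{j\le k}\int|\nabla^jh|^2w$. Denote the inner product of $\HH^0$ by $\langle\cdot,\cdot\rangle$. On a weak expander,
\begin{equation}\label{div}
\operatorname{div}(wX^\top)=\big(n+\tfrac12r^2\big)w .
\end{equation}
Integrating by parts gives $\int r^2|T|^2w\le16\int|\nabla T|^2w$ for tensors $T$. So multiplication by $\rho$ maps $\HH^{k+1}$ boundedly to $\HH^k$, the embedding $\HH^1\subset\HH^0$ is compact, and $\LL:\HH^{k+2}\to\HH^k$ is bounded. From $\int|\nabla T|^2w=-\langle T,\LL T\rangle$ we then get $\|h\|_j^2\le C\|h\|_{j-1}\|h\|_{j+1}$, and hence
\begin{equation}\label{interp}
\|h\|_k\le C\|h\|_0^{1-k/j}\|h\|_j^{k/j}\qquad(k\le j).
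\end{equation}

By \eqref{Adecay}, the commutator $[\nabla,\LL]$ has order at most one, and its coefficients are bounded with all their derivatives. Bochner's formula thus gives $\|h\|_{k+2}\le C(\|Lh\|_k+\|h\|_0)$. Consequently $L$ is self-adjoint with discrete spectrum, and $L:\HH^{k+2}\to\HH^k$ is Fredholm of index zero. Its eigenfunctions lie in every $\HH^k$.

Since $w\ge1$, the space $\HH^k$ embeds in the bounded $C^j$ functions when $k>j+n/2$. It follows that $\HH^k$ is a Banach algebra when $k>n$. It also follows that elements of $\bigcap_k\HH^k$ decay faster than any power of $\rho$, as do their derivatives.

\begin{prop}\label{loj}
Let $\Gamma\in\K$ be a smooth expander. There are $m\in\mathbb N$, $\theta\in(0,1)$ and $\delta_0,C>0$ such that, if $\nu\in\K$ is the graph over $\Gamma$ of $h$ with $\|h\|_m\le\delta_0$, then
\[
|\E[\nu]-\E[\Gamma]|^\theta\le C\Big(\int|\vec V|^2w\,d\nu\Big)^{1/2}.
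\]
\end{prop}

\begin{proof}
With $J$, $W$ and $\M$ taken over $\Gamma$, put
\[
\F(h)=\int_\Gamma(JW-1)w,\qquad\G(h)=JW^{-1}\M(h).
\]
The first variation formula says that $d\F(h)\varphi=-\langle\G(h),\varphi\rangle$. By \eqref{cutoff}, the relative entropy of the graph of $\lambda h$ also has $\lambda$-derivative $-\langle\G(\lambda h),h\rangle$. Therefore $\E[\nu]-\E[\Gamma]=\F(h)$.

Fix $k>n$. By Lemma \ref{graph}, $\G(h)$ is a sum of products of $h$, $\nabla h$, $\nabla^2h$ or $X\cdot\nabla h$ with convergent power series in $(h,\nabla h)$. The coefficients of these series are bounded with all their derivatives. So $\G$ is analytic from a neighborhood of $0$ in $\HH^{k+2}$ to $\HH^k$, and $d\G(0)=L$. Hence $\F(h)=-\int_0^1\langle\G(\lambda h),h\rangle\,d\lambda$ is analytic too.

Let $\Pi$ be the orthogonal projection onto $\ker L$. Since $L+\Pi$ is invertible, $\G+\Pi$ has an analytic local inverse $\Phi$. Let $f$ be the restriction of $\F\circ\Phi$ to $\ker L$. From $h=\Phi(\G(h)+\Pi h)$ we get
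\[
\|h-\Phi(\Pi h)\|_{k+2}\le C\|\G(h)\|_k .
\]
Thus $\|\G\|_k\le C\|\G(h)\|_k$ along the segment from $h$ to $\Phi(\Pi h)$. It follows that
\[
|\F(h)-f(\Pi h)|\le C\|\G(h)\|_k^2,\qquad|\nabla f(\Pi h)|\le C\|\G(h)\|_k .
\]
The finite-dimensional \L ojasiewicz inequality gives $|f|^{\theta_0}\le C|\nabla f|$ near $0$, for some $\theta_0\in[\frac12,1)$. Hence $|\F(h)|^{\theta_0}\le C\|\G(h)\|_k$.

Choose $j$ so large that $\theta=\theta_0/(1-k/j)<1$, and put $m=j+2$. For $\|h\|_m\le\delta_0$ we have $\|\G(h)\|_j\le C$. So \eqref{interp} gives $|\F(h)|^\theta\le C\|\G(h)\|_0$. Finally, $\G(h)=JV$, and $J$ and $W$ are close to one.
\end{proof}

The hypothesis of the proposition is easy to verify, because the Gaussian bounds on $\K$ are uniform:
\begin{equation}\label{tails}
\begin{array}{c}
\text{if $\nu_i\in\K$ converge locally smoothly to $\Gamma$, then for large $i$}\\
\text{they are graphs of functions $h_i$, and $\|h_i\|_m\to0$ for every $m$.}
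\end{array}
\end{equation}

\section{Regularity of the Limits}\label{reg}

We now show that the hypotheses of Theorem \ref{smooth} force smoothness. For $n=2$ we follow Ilmanen's argument for shrinkers \cite{I2}; here the end supplies multiplicity one. Case (c) is a dimension reduction, as in \cite{BW2}.

\begin{prop}\label{regular}
Under any of the hypotheses (a), (b), (c), every weak expander $\nu$ produced by Lemma \ref{static} is smooth and has multiplicity one.
\end{prop}

\begin{proof}
We begin with a remark on multiplicity. Suppose that $\operatorname{spt}\nu$ is smooth and embedded away from a finite set $Z$, with $Z=\emptyset$ if $n=1$. By the constancy theorem, the multiplicity is constant on each component of $\operatorname{spt}\nu\setminus Z$. By the area bounds, each component is itself a weak expander across $Z$. It cannot be bounded, as one sees by integrating \eqref{div}. So it reaches the end, where the multiplicity is one.

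\emph{Case (b).} The curvature of the normalized flow is bounded. So $\operatorname{spt}\nu$ is a locally finite union of smooth sheets that do not cross. By the strong maximum principle it is smooth and embedded, and the remark applies.

\emph{Case (a).} Fix $s\in(\alpha,\beta)$ such that the slices $M_i$ of $\tilde\mu_{s_i+s}$ are smooth and $D(s_i+s)\to0$. Then $\int_{M_i}H^2$ is locally bounded.

If $n=1$, the curves subconverge locally in $C^1$ to curves with $\vec V=0$. These cannot cross transversally, and two tangent ones coincide by uniqueness for ODEs. The remark applies.

Let $n=2$. The genus of $M_i$ is bounded, and $M_i$ converges smoothly outside a ball. So the Gauss--Bonnet formula bounds $\int_{M_i}|A|^2$ locally. We may assume that the measures $|A|^2\,d\mathcal H^2\llcorner M_i$ converge. Fix a small $\eta>0$, and let $Z$ be the finite set of atoms of mass at least $\eta$.

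Let $P\in\operatorname{spt}\nu\setminus Z$. For small $\varrho$ and large $i$ we have $\int_{M_i\cap B_{2\varrho}(P)}|A|^2<\eta$. We apply Simon's decomposition lemma \cite[Lemma 2.1]{S2} at points $P_i\in M_i$ tending to $P$. It provides radii $\varrho_i\in(\varrho/4,\varrho/2)$ such that $M_i\cap B_{\varrho_i}(P_i)$ is a disjoint union of boundedly many discs. Apart from sets of total diameter $o_\eta(1)\varrho$, each disc is a graph of gradient $o_\eta(1)$ over a planar domain. By the area ratio bounds, each disc has area at most $(1+o_\eta(1))\pi\varrho_i^2$.

Each sequence of discs subconverges to a weak expander in the limiting ball. The convergence also holds locally in Hausdorff distance, by the monotonicity formula for surfaces with $\int H^2$ bounded \cite[Section 1]{S2}. By Allard's theorem, those limits that pass through $P$ are smooth with multiplicity one near $P$. A disc separates the ball, and since the multiplicity is one, its two sides converge near $P$ to the two sides of its limit. So the limits of disjoint discs do not cross. By the maximum principle they coincide near $P$. Thus $\operatorname{spt}\nu\setminus Z$ is smooth, and by the remark it has multiplicity one.

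The local regularity theorem \cite{W1,SW} now gives smooth convergence away from $Z$. Hence $|A|^2$ is locally integrable on $\nu$. Recall that $\nu$ is minimal in a conformal metric. The curvature estimate of Choi and Schoen \cite{CS} gives $|A|=o(|X-P|^{-1})$ at each $P\in Z$. Since $\nu$ is embedded, a punctured neighborhood of $P$ in $\nu$ consists of finitely many annuli, each of density one at $P$. Each extends smoothly across $P$ by Allard's theorem. By the maximum principle there is only one.

\emph{Case (c).} Let $\vartheta$ be the density of $\nu$ at a point $P$ of its support. The Brakke flow $\{\sqrt t\,\nu\}$ starts from $\C$ and has Gaussian density $\vartheta$ at $(P,1)$. Huisken's formula gives
\[
\vartheta\le F_{P,1}(\C)\le E[\C]\le\Theta_n .
\]
Suppose that $\vartheta=\Theta_n$. Then equality holds in that formula, so for almost every $t\in(0,1)$
\[
\frac{X^\perp}{2t}=\vec H=-\frac{(X-P)^\perp}{2(1-t)}\quad\text{on }\sqrt t\,\nu .
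\]
This says that $(X-\sqrt t\,P)^\perp=0$ on $\nu$. Varying $t$ gives $X^\perp=0$, and so $\vec H=0$. Then $\nu$ is a stationary cone, and it must be $\C$. This is excluded by (c). Hence $\vartheta<\Theta_n\le2$.

Suppose that $P$ is singular. Taking tangent cones repeatedly, we reach a cyclic stationary cone $\C'\times\R^{n-k}$ of density at most $\vartheta$. Here $k\ge1$, and $\C'$ is singular at the origin and smooth with multiplicity one elsewhere. If $k=1$, then $\C'$ consists of an even number of rays, hence at least four, so its density is at least $2$. If $k=2$, its link is a disjoint union of great circles of $\mathbb S^2$, so $\C'$ is a plane. If $k\ge3$, its density is at least $\Theta_n$. Each case is a contradiction.
\end{proof}

\section{Asymptotic Self-Similarity}\label{proofs}

We can now prove the two main theorems. Both begin by showing that $\E(s)$ has a limit. Lemma \ref{static}, applied on the intervals $[-j,j]$, then shows that the flow is asymptotically self-expanding.

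\begin{proof}[Proof of Theorem \ref{main}]
If $p>\frac12$, then $\eps^2$ is integrable. By Proposition \ref{mono}, the bounded function $\E(s)+C\int_s^\infty\eps^2$ is non-increasing. So $\E(s)$ converges, which proves (1).

Now let $p>1$, and suppose that $\tilde\mu_{s_i}\to\Gamma$ with $\Gamma$ smooth. Then $\E(s)\to\E[\Gamma]$. Take $m,\theta,\delta_0$ from Proposition \ref{loj}.

\emph{Step 1.} Suppose that $\sigma_i\to\infty$ and $\tilde\mu_{\sigma_i}\to\Gamma$. By (1), the flows $\hat\mu_{\sigma_i+s}$ converge to the static flow $\Gamma$. By the local regularity theorem, the convergence is locally smooth in space-time. In view of \eqref{tails}, there are therefore a neighborhood $\mathcal U$ of $\Gamma$ in $\K$ and a time $s_*$ with the following property. If $\sigma\ge s_*$ and $\tilde\mu_\sigma\in\mathcal U$, then for $s\in[\sigma,\sigma+1]$ the flow is smooth and $\tilde\mu_s$ is the graph over $\Gamma$ of a function $h_s$ with $\|h_s\|_m\le\delta_0$. By \eqref{interp}, there is $\delta_1>0$ such that every such graph with $\|h_s\|_0\le\delta_1$ belongs to $\mathcal U$.

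\emph{Step 2.} Put $q=2p-1>1$. Since $\E$ is bounded, we may increase $\theta<1$ so that $\theta q>1$. For large $K$, Proposition \ref{mono} shows that
\[
G(s)=\E(s)-\E[\Gamma]+Ks^{-q}
\]
decreases strictly to $0$. Consider an interval $[s',s'']$ on which the flow is graphical as in Step 1. There $-G'\ge\frac12D^2$, and Proposition \ref{loj} gives $G^\theta\le C(D+s^{-\theta q})$. Hence
\[
-\big(G^{1-\theta}\big)'\ge\frac{c\,D^2}{D+s^{-\theta q}}\ge c\,(D-s^{-\theta q}).
\]
Proposition \ref{modified} gives $\|\partial_sh_s\|_0\le C(D+\eps)$. Therefore
\begin{equation}\label{length}
\|h_{s''}-h_{s'}\|_0\le CG(s')^{1-\theta}+C\int_{s'}^\infty\big(s^{-\theta q}+s^{-p}\big)\,ds .
\end{equation}
The right side does not depend on $s''$, and it tends to $0$ as $s'\to\infty$.

\emph{Step 3.} We have $\|h_{s_i}\|_0\to0$. Take $i$ so large that both $\|h_{s_i}\|_0$ and the right side of \eqref{length} at $s'=s_i$ are less than $\delta_1/2$. By Step 1, \eqref{length} and induction over unit intervals, $h_s$ is defined for all $s\ge s_i$. Letting $i\to\infty$ in \eqref{length} gives $\|h_s\|_0\to0$. So $\Gamma$ is the only limit, and by Step 1 the convergence $\hat\Sigma_s\to\Gamma$ is locally smooth.

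It remains to treat the end. By Lemma \ref{exterior}, the heights of $\frac1{\sqrt t}\Sigma_t$ and $\Gamma$ over $\C$ differ by $t^{-1/2}U(\sqrt t\,\cdot,0)$ plus a term whose $k$-th derivatives are $O(r^{-1-k})$. Thus, for large $r$,
\[
r^{k-1}|\nabla^ku_t|\le o(1)+C_kr^{-2},
\]
where $o(1)\to0$ as $t\to\infty$, uniformly in space. If $U(\cdot,0)$ is bounded, then also $|u_t|\le Ct^{-1/2}+Cr^{-1}$. Together with the local convergence, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Without a rate we use a Sard-type argument. Let $\mathcal S$ be the set of smooth expanders in $\K$. By Allard's theorem, weak convergence within $\mathcal S$ is locally smooth. So \eqref{tails} and Proposition \ref{loj} show that $\E$ is locally constant on $\mathcal S$. As $\mathcal S$ is a separable metric space, $\E(\mathcal S)$ is countable.

Suppose that $\E(s)$ does not converge, and choose $e\notin\E(\mathcal S)$ with
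\[
\liminf_{s\to\infty}\E(s)<e<\limsup_{s\to\infty}\E(s).
\]
Since $\eps\to0$, Proposition \ref{mono} gives $\E(s'')\le\E(s')+o(1)$ whenever $s'\le s''\le s'+1$. So the lower and upper limits do not change when $s$ is restricted to integers. Hence there are integers $s_i\to\infty$ with
\[
\E(s_i)\le e<\E(s_i+1)\le\E(s_i)+o(1).
\]
Lemma \ref{static} produces a weak expander $\nu$ with $\E[\nu]=e$. By Proposition \ref{regular}, $\nu\in\mathcal S$, which is a contradiction.

So $\E(s)$ converges and the flow is asymptotically self-expanding. The limit expanders are smooth by Proposition \ref{regular}. The last assertion follows from Theorem \ref{main}(2).
\end{proof}

\section{Sharpness}\label{examples}

This section proves Theorem \ref{sharp}. The first example is a minimal hypersurface. The second is a flow that drifts back and forth along a circle of expanders.

We first check the statements about $d_n$ made in the introduction. Put $\lambda_j=|\mathbb S^j|\,(j/2\pi e)^{j/2}$, which tends to $\sqrt2$ by Stirling's formula. The minimal cone over $\mathbb S^j\times\mathbb S^l$ has density $\lambda_j\lambda_l/\lambda_{j+l}$. As a function of a real variable,
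\[
(\log\lambda_j)''=\frac1{2j}-\frac14\sum_{i\ge0}\Big(\frac{j+1}2+i\Big)^{-2}>0 .
\]
So this density decreases strictly in $j$ and in $l$, and for fixed $j+l$ it is least when $|j-l|\le1$. The theorem of \cite{O} states that a closed connected minimal hypersurface of a round sphere, if not totally geodesic, has at least the volume of the smallest minimal Clifford product. Hence it gives $\Theta_n=d_n$.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Let $\C$ be the cone that defines $d_n$. As $\C$ is stationary, its entropy equals its density. There is a smooth, properly embedded, $O(j+1)\times O(l+1)$-invariant minimal hypersurface asymptotic to $\C$; see \cite{M}. Its height over $\C$ decays at a rate governed by the roots of $\gamma^2+(n-2)\gamma+(n-1)=0$, and these have negative real part. It is a static MCF, and its only blow-down is $\C$.
\end{proof}

For the second example let $n=2$. Shao and Zou \cite{SZ} constructed a smooth connected expander $\Gamma\subset\R^3$ of positive genus that is asymptotic to a rotationally symmetric regular cone $\C$. A noncompact connected surface of revolution has genus zero. So the rotations of $\Gamma$ about the axis through small angles $\alpha$ are distinct expanders asymptotic to $\C$. They are graphs over $\Gamma$ of functions $h_\alpha$ with $h_0=0$. Since $\C$ is invariant, the estimates preceding \eqref{Adecay} give
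\begin{equation}\label{halpha}
\M(h_\alpha)=0,\qquad|\nabla^k\partial_\alpha^jh_\alpha|\le C_{k,j}\,\rho^{-1-k}.
\end{equation}

Let $|\cdot|_{x,s}$ be the parabolic H\"older norm of exponent $\frac12$ on $Q(x,s)\cap\{s\ge0\}$, taken in the transported coordinates. Define Banach spaces of functions on $\Gamma\times[0,\infty)$ by the norms
\begin{align*}
\|f\|_{\mathcal Y}&=\sup_{x,s}\,(8+s)\,|f|_{x,s},\\
\|y\|_{\mathcal X}&=\sup_{x,s}\,(8+s)\big(|y/\rho|_{x,s}+|\nabla y|_{x,s}+|\nabla^2y|_{x,s}\big).
\end{align*}
We need a right inverse of $\partial_s-L$ between these spaces. The obstruction is $\ker L$, and the next lemma lets us control it from infinity (cf.\ \cite{BW1}).

\begin{lem}\label{control}
For $\phi\in\ker L$ and $\eta>0$ there is a function $\Psi$ on $\Gamma$ with $|\nabla^k\Psi|\le C_k\rho^{1-k}$ for all $k$, and with $|L\Psi-\phi|_{x,s}\le\eta$ for all $x,s$.
\end{lem}

\begin{proof}
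The function $\hat\phi=w\phi$ satisfies
\[
\Big(\Delta-\tfrac12X\cdot\nabla-\tfrac{n+1}2\Big)\hat\phi=(H^2-|A|^2)\hat\phi=O(r^{-2})\hat\phi .
\]
Also $(\hat\phi^2+|\nabla\hat\phi|^2)\rho^je^{-r^2/4}$ is integrable for every $j$. Under these conditions, Bernstein's theorem \cite[Theorem 1.2]{B} says that $r^{n+1}\hat\phi$ converges, in $L^2$ on rescaled annuli, to a function $\phi_\infty$ on the link of $\C$. It also says that $\phi_\infty=0$ only if $\phi$ vanishes near infinity. By unique continuation, $\phi\mapsto\phi_\infty$ is injective on $\ker L$.

Let $\psi$ be smooth on the link. Let $Y_\psi$ be the restriction to $\Gamma$ of a smooth function that is homogeneous of degree one for $r\ge1$ and equals $r\psi$ on $\C$ there. Then $|\nabla^kY_\psi|\le C_k\rho^{1-k}$ and $|\nabla^kLY_\psi|\le C_k\rho^{-1-k}$. Let $\chi_R=\chi(r/R)$ be a standard cut-off function. Integration by parts gives
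\[
\langle\phi,\chi_RLY_\psi\rangle=-\int\phi\,\big(Y_\psi\LL\chi_R+2\nabla\chi_R\cdot\nabla Y_\psi\big)w\ \longrightarrow\ \frac12\int\phi_\infty\psi
\]
as $R\to\infty$, because $\LL\chi_R=\frac r{2R}\chi'(r/R)+O(R^{-2})$.

By injectivity we can choose finitely many $\psi$ for which this limiting pairing with $\ker L$ is nondegenerate. So for large $R$ there is a combination $Y$ of the $Y_\psi$, with coefficients bounded independently of $R$, such that $\Pi(\chi_RLY)=\phi$. Solve $LY'=\chi_RLY-\phi$ in $\bigcap_k\HH^k$, and put $\Psi=Y-Y'$. Then $L\Psi-\phi=(1-\chi_R)LY$, whose norm on cells is $O(1/R)$.
\end{proof}

\begin{lem}\label{inverse}
There is a bounded linear map $\mathcal T:\mathcal Y\to\mathcal X$ with $(\partial_s-L)\mathcal Tf=f$. Moreover, $\mathcal Tf(\cdot,0)$ is smooth and
\begin{equation}\label{initial}
|\nabla^k\mathcal Tf(\cdot,0)|\le C_k\|f\|_{\mathcal Y}\,\frac{\rho^{1-k}}{1+\log\rho}.
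\end{equation}
\end{lem}

\begin{proof}
By a Neumann series, it suffices to construct a bounded linear map $\mathcal T_0$ that satisfies \eqref{initial} and $\|(\partial_s-L)\mathcal T_0-I\|\le\frac12$. Let $\|f\|_{\mathcal Y}\le1$. We build $\mathcal T_0f$ as a sum of several pieces.

\emph{Step 1: reduction to compact support.} Choose $0\le\chi\in C_c^\infty(\Gamma)$ with $|A|^2-\frac12-\chi\le-\frac14$. Solve $(\partial_s-L+\chi)y_1=f$ with $y_1(\cdot,0)=0$, by exhaustion with zero boundary values. The barrier $8/(8+s)$ and Schauder estimates give $\|y_1\|_{\mathcal X}+\|y_1\|_{\mathcal Y}\le C$. It remains to solve the equation with right side $\chi y_1$. Write
\[
\chi y_1=f^-+\sum_if_i(s)\phi_i .
\]
Here the $\phi_i$ are the finitely many orthonormal eigenfunctions with $L\phi_i=\kappa_i\phi_i$ and $\kappa_i\ge0$, and $f^-$ is orthogonal to them. Each term is bounded in $\mathcal Y$, and $\|f^-\|_0+|f_i|\le C/(8+s)$.

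\emph{Step 2: nonzero eigenvalues.} By the spectral gap, $y_2=\int_0^se^{(s-\sigma)L}f^-(\sigma)\,d\sigma$ satisfies $\|y_2\|_0\le C/(8+s)$. Local parabolic estimates give $\|\chi y_2\|_{\mathcal Y}\le C$. Now $y_2$ is the solution of the problem in Step 1 with right side $f^-+\chi y_2$, so $\|y_2\|_{\mathcal X}\le C$. For each $\kappa_i>0$ we use the exact solution
\[
-\Big(\int_s^\infty e^{\kappa_i(s-\sigma)}f_i(\sigma)\,d\sigma\Big)\phi_i ,
\]
which is bounded in $\mathcal X$.

\emph{Step 3: the kernel.} Let $\kappa_i=0$, write $\phi=\phi_i$, and take $\Psi$ from Lemma \ref{control}. Let $\beta_T$ be a standard mollifier supported in $(0,T)$, with $T\ge1$. Put
\[
\bar f(s)=\int\beta_T(\sigma)f_i(s+\sigma)\,d\sigma,\qquad
\gamma(s)=-\int\beta_T(\sigma)\int_s^{s+\sigma}f_i(\sigma')\,d\sigma'\,d\sigma .
\]
Then $\gamma'=f_i-\bar f$, $|\gamma|\le CT/(8+s)$ and $|\bar f^{(k)}|\le C_kT^{-k}/(8+s)$. With $\tau=s+2\log\rho\ge s$, the function
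\[
y_3=\gamma(s)\phi-\bar f(\tau)\Psi
\]
is bounded in $\mathcal X$. Direct calculation gives
\begin{align*}
(\partial_s-L)y_3-f_i\phi={}&\bar f(\tau)(L\Psi-\phi)+\big(\bar f(\tau)-\bar f(s)\big)\phi\\
&+\bar f'(\tau)\big[(2\LL\log\rho-1)\Psi+4\nabla\log\rho\cdot\nabla\Psi\big]+4\bar f''(\tau)|\nabla\log\rho|^2\Psi .
\end{align*}
We have $2\LL\log\rho=1+O(\rho^{-2})$, with the corresponding derivative bounds, and $\phi$ decays rapidly. So the right side has $\mathcal Y$-norm at most $C\eta+C_\eta/T$. Choose $\eta$ small and then $T$ large, and let $\mathcal T_0f$ be the sum of all the pieces.

At $s=0$ both $y_1$ and $y_2$ vanish. The other pieces are multiples of eigenfunctions or have the form $\bar f(2\log\rho)\Psi$. This gives \eqref{initial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $\alpha(s)=\delta\sin\log(8+s)$, with $\delta$ small. By \eqref{halpha}, the function $u=h_{\alpha(s)}+y$ solves $\partial_su=\M(u)$ exactly when
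\[
(\partial_s-L)y=\mathcal R(y):=\M(h_\alpha+y)-\M(h_\alpha)-Ly-\alpha'\,\partial_\alpha h_\alpha .
\]
By Lemma \ref{graph} and \eqref{Adecay}, $\M(u)-Lu$ is an analytic function of $(u/\rho,\nabla u,\nabla^2u)$ that vanishes to second order at $0$. Its coefficients are uniformly controlled on cells. Hence, for $y$ and $\bar y$ small in $\mathcal X$,
\[
\|\mathcal R(0)\|_{\mathcal Y}\le C\delta,\qquad
\|\mathcal R(y)-\mathcal R(\bar y)\|_{\mathcal Y}\le C\big(\delta+\|y\|_{\mathcal X}+\|\bar y\|_{\mathcal X}\big)\|y-\bar y\|_{\mathcal X}.
\]
For small $\delta$, the map $f\mapsto\mathcal R(\mathcal Tf)$ is therefore a contraction of the ball of radius $2C\delta$ in $\mathcal Y$. Let $f$ be its fixed point and let $y=\mathcal Tf$.

The graphs $\hat\Sigma_s$ of $u$ form a NMCF with bounded curvature. It is smooth by parabolic regularity, and it is properly embedded because $|u|/\rho+|\nabla u|=O(\delta)$. By \eqref{halpha} and \eqref{initial}, $\hat\Sigma_0$ is asymptotic to $\C$ to order $1$. So
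\[
\Sigma_t=\sqrt{1+t}\;\hat\Sigma_{\log(1+t)}
\]
is a smooth immortal MCF with a conical end of order $1$. Since $y\to0$ locally as $s\to\infty$, every rotation of $\Gamma$ through an angle in $[-\delta,\delta]$ is a limit of $\frac1{\sqrt t}\Sigma_t$ along some sequence of times.
\end{proof}

\end{document}
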